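\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Rc}{\check{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sz}{{\bf s}}

\begin{document}

\title[Edge modes of integrable spin chains]{Edge modes of Yang-Baxter
integrable spin chains\\ with exponential localization in operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We construct conserved edge operators for half-infinite spin chains built on
an arbitrary regular unitary solution to the Yang-Baxter equation.
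Every degeneration of the $K$ matrix in the physical strip yields a conserved
projection that is exponentially localized in operator norm.
The integrable massive XXZ chain of spin $S$ is shown to admit a strong zero mode
if and only if $2S$ is odd.
We also obtain edge modes for the XYZ chain in boundary fields of any direction,
and for the $SU(N)$ and Hubbard chains.

\section{Introduction}

Strong zero modes \cite{Ki,F,AF} are operators attached to an end of a quantum
spin chain that commute with the Hamiltonian up to an error exponentially small
in the length.
They pair all the energy levels and let the edge remember its initial state at any
temperature \cite{KYLF}.
After Fendley found one in the XYZ chain with free ends \cite{F},
conserved edge operators were constructed for several other integrable chains and
boundaries \cite{GE,EFV,P,G,ZKTA}.
Their locality has been studied one model at a time, in part numerically, and
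mostly in the normalized Hilbert-Schmidt norm.
That norm averages over all states, so it does not control a given state or a given
eigenvalue.
The existence of edge modes in {\em operator norm} has remained open for general
integrable chains, and already for the XXZ chain of spin $3/2$.
In this paper we prove it under a linear condition on the boundary.
The result has four main aspects.

First, it is independent of the model.
Let $\Rc(u)$ be a regular solution to the Yang-Baxter equation which is unitary for real
$u$ and has no pole in $|\im u|<\delta$. For a boundary term $b$ put
\begin{align*}
Y(u)=\Rc(u)^{-1}b\,\Rc(u)+i\Rc(u)^{-1}\Rc'(u).
\end{align*}
We show that an edge mode exists whenever $Y(\xi)$ preserves a nontrivial subspace of the
first site for some $\xi$ in the {\em physical strip} $|\im\xi|<\delta/2$.
This happens wherever a solution $K(u)$ to the reflection equation \cite{Ch,Sk}
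degenerates.
It also happens at a real half period of $\Rc(u)$ if $K(u)$ is nontrivial there.
The half period was singled out by Gehrmann \cite{G}, who found numerically that it
produces Hilbert-Schmidt localized modes for classical affine types.

Second, the estimates hold in operator norm throughout the strip,
and the strip cannot be widened.
The closest earlier results are due to Prosen \cite{P} and to
Zhakenov, Kattel, Tang and Andrei \cite{ZKTA}.
They treat the spin $1/2$ XXX and XXZ chains with an impurity or a longitudinal field,
and \cite{ZKTA} identifies the degenerate point of $K(u)$ as the origin of the mode.
Locality is measured there in the Hilbert-Schmidt norm, and \cite{ZKTA} points out that
an error bound uniform over the eigenstates is missing.
Our theorem gives modes obeying such bounds, down to the same thresholds.

Third, we settle the question of higher spins raised by
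Essler, Fendley and Vernier \cite{EFV}.
They found edge operators for the integrable spin $S$ XXZ chain whose locality is in
general weaker than for $S=1/2$.
They argued that this is unavoidable for integer $S$, and gave evidence that
$S=3/2$ may behave differently.
We prove that a strong zero mode in the full sense exists for {\em every}
half-odd-integer $S$ and every anisotropy in the massive regime,
and that it never exists for integer $S$.

Finally, the condition can be solved in models not covered before.
For the XYZ chain with couplings $J_z\ge J_y\ge J_x\ge0$, $J_y>0$, and boundary field
$(\kappa_x,\kappa_y,\kappa_z)$, there is an edge mode when the field lies outside an ellipsoid,
\begin{align}\label{ell}
\frac{\kappa_x^2}{(J_x+J_y)(J_x+J_z)}+\frac{\kappa_y^2}{(J_y+J_x)(J_y+J_z)}
+\frac{\kappa_z^2}{(J_z+J_x)(J_z+J_y)}>1,
\end{align}
and also when $J_z>J_y$ and it lies between the sheets of a hyperboloid,
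\begin{align}\label{hyp}
\frac{\kappa_z^2}{(J_z-J_x)(J_z-J_y)}-\frac{\kappa_x^2}{(J_x+J_y)(J_z-J_x)}
-\frac{\kappa_y^2}{(J_x+J_y)(J_z-J_y)}<1.
\end{align}
The region (\ref{hyp}) contains the zero field of \cite{F} and the transverse fields
of \cite{GE}.
We treat the $SU(N)$ chain and the Hubbard chain as well.

The proof combines Sutherland's local relation \cite{Su} with a positivity property of
$\Rc(u)$ on the imaginary axis and the Schwarz lemma.
The physical strip is familiar from the quasilocal bulk charges of \cite{IMP}.
For higher spin we use the method of \cite{MN,DM}, which replaces a nonlinear boundary
equation by commutativity with a coideal subalgebra.

Section \ref{sec:R} defines edge modes and lists our assumptions on the $R$ matrix.
Section \ref{sec:K} states the main theorem and relates it to the $K$ matrix.
Section \ref{sec:pf} proves it and gives the first examples.
Sections \ref{sec:xyz} and \ref{sec:S} are devoted to the XYZ chain and to higher spin.
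Section \ref{sec:end} lists what remains open.
Throughout, $\|\cdot\|$ is the operator norm, $\dagger$ is the adjoint,
subscripts indicate the sites on which an operator acts,
and $P$ is the transposition of two sites.

\section{Spin chains and $R$ matrices}\label{sec:R}

\subsection{Edge modes}

Let $V$ and $V_0$ be finite dimensional Hilbert spaces.
We place $V$ on the sites $1,2,\ldots$ and $V_0$ on the site $0$.
The latter allows for an impurity, and $V_0=\C$ unless stated otherwise.
Set $\A_n=\End(V_0\otimes V^{\otimes n})\subset\A_{n+1}$.
Let $\A$ be the norm completion of $\bigcup_n\A_n$ and $\tau$ its normalized trace.
Hermitian operators $b\in\A_1$ and $h\in\End(V\otimes V)$ define the Hamiltonians
and the time evolution
\begin{align}\label{ham}
H_n=b+\sum_{j=1}^{n-1}h_{j,j+1},\qquad
\alpha_t(X)=\lim_{n\to\infty}e^{itH_n}Xe^{-itH_n}\quad(X\in\A).
\end{align}
The limit exists in norm \cite[Th.6.2.4]{BR}.

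An {\em edge mode of rate} $\rho<1$ is an orthogonal projection $\Pi\in\A$,
$\Pi\neq0,1$, for which there are orthogonal projections $\Pi_n\in\A_n$ and a constant
$C$ such that
\begin{align}\label{def}
\|\Pi-\Pi_n\|\le C\rho^n,\qquad \|[H_n,\Pi_n]\|\le C\rho^n .
\end{align}
Suppose that $V_0=\C$ and that $F$ is a unitary involution of $V$ with
$[F^{\otimes n},H_n]=0$.
If conjugation by $F$ on all sites sends $\Pi$ to $1-\Pi$,
we call $2\Pi-1$ a {\em strong zero mode}.

An operator $Z$ on the sites $\ge n$ commutes with $\Pi_{n-1}$, so
$\|[Z,\Pi_n]\|=O(\|Z\|\rho^n)$.
Hence (\ref{def}) does not depend on the boundary condition at the far end.
Moreover $\|\alpha_t(\Pi_n)-\Pi_n\|\le|t|\,\|[H_{n+1},\Pi_n]\|\to0$ as $n\to\infty$.
It follows that
\begin{align}\label{cons}
\alpha_t(\Pi)=\Pi,\qquad \sup_t\|\alpha_t(\Pi_n)-\Pi_n\|\le2C\rho^n .
\end{align}
Thus the local observable $\Pi_n$ keeps its value up to $2C\rho^n$ at all times and in
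every initial state, in particular at every temperature.

\subsection{\mathversion{bold}$R$ matrices}

Let $\Rc(u)\in\End(V\otimes V)$ be holomorphic in a strip $|\im u|<\delta$
with $0<\delta<\infty$, and assume
\begin{gather}
\Rc_{12}(v)\Rc_{23}(u+v)\Rc_{12}(u)=\Rc_{23}(u)\Rc_{12}(u+v)\Rc_{23}(v),
\label{ybe}\\
\Rc(0)=1,\qquad \Rc(u)\Rc(-u)=1,\qquad \Rc(u)^\dagger=\Rc(-\bar u).
\label{uni}
\end{gather}
We set
\begin{align}\label{hA}
A(u)=i\Rc(u)^{-1}\Rc'(u),\qquad h=A(0),\qquad
M_n(u)=\Rc_{n-1,n}(u)\cdots\Rc_{23}(u)\Rc_{12}(u),
\end{align}
with $M_1(u)=1$. By (\ref{uni}), $h$ is Hermitian and $\Rc(u)$ is unitary for real $u$.
A unitary matrix has no pole, so a suitable $\delta$ exists for every rational,
trigonometric or elliptic solution to (\ref{ybe}) and (\ref{uni}).

\section{A linear condition and $K$ matrix}\label{sec:K}

Given a Hermitian boundary term $b\in\A_1$, define
\begin{align}\label{Y}
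Y(u)=\Rc_{12}(u)^{-1}b\,\Rc_{12}(u)+A_{12}(u)\in\A_2 .
\end{align}
Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that $|\im\xi|<\delta/2$ and that a subspace
$0\neq U\subsetneq V_0\otimes V$ satisfies
\begin{align}\label{lin}
Y(\xi)(U\otimes V)\subset U\otimes V .
\end{align}
Let $\Pi_n$ be the orthogonal projection onto $M_n(\xi)(U\otimes V^{\otimes(n-1)})$.
Then $\Pi_n$ converges to an edge mode $\Pi$ with
$\tau(\Pi)=\dim U/\dim(V_0\otimes V)$, and (\ref{def}) holds for every $\rho$ with
\begin{align}\label{rate}
\Bigl|\tanh\frac{\pi\xi}{2\delta}\Bigr|<\rho<1 .
\end{align}
\end{theorem}

The proof is given in Section \ref{sec:pf}.
Here we explain how integrable boundaries supply solutions to (\ref{lin}).
Let $K(u)=1-2iub+O(u^2)\in\A_1$ be a meromorphic solution to the reflection equation
\begin{align}\label{re}
\Rc_{12}(u-v)K(u)\Rc_{12}(u+v)K(v)=K(v)\Rc_{12}(u+v)K(u)\Rc_{12}(u-v).
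\end{align}
Denote by $K_\xi$ the first nonzero Laurent coefficient of $K(u)$ at $u=\xi$.

\begin{corollary}\label{co:K}
The chain (\ref{ham}) has an edge mode in each of the following cases.

{\rm (i)} $K_\xi$ is not invertible for some $\xi$ with $|\im\xi|<\delta/2$.

{\rm (ii)} $\Rc(u+2\omega)=g_2\Rc(u)g_1^{-1}$ for some real $\omega$ and $g\in GL(V)$,
and $K_\omega g_1^{-1}$ is not a scalar.
\end{corollary}

\begin{proof}
Differentiating (\ref{re}) at $v=0$ gives
$\Rc K(i\Rc'+\Rc b)=(i\Rc'+b\Rc)K\Rc$, where all arguments are $u$.
Multiply by $\Rc^{-1}$ on both sides and use
$\Rc'(u)\Rc(u)^{-1}=\Rc(u)\Rc'(-u)$, which follows from (\ref{uni}).
We obtain the intertwining relation
\begin{align}\label{int}
Y(u)K(u)=K(u)Y(-u).
\end{align}
Since $Y$ is holomorphic in the strip, $Y(\xi)K_\xi=K_\xi Y(-\xi)$.
In case (i) the image of $K_\xi$ solves (\ref{lin}).
In case (ii) we have $Y(\omega)=g_1Y(-\omega)g_1^{-1}$.
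Hence $K_\omega g_1^{-1}$ commutes with $Y(\omega)$, and any of its eigenspaces
solves (\ref{lin}) with $\xi=\omega$.
\end{proof}

\section{Construction of the edge mode}\label{sec:pf}

\subsection{Locality}

For an invertible $\Gamma\in\End(V\otimes V)$ and $X\in\A_1$, write
\begin{align*}
M_n=\Gamma_{n-1,n}\cdots\Gamma_{12},\qquad X^{(n)}=M_nXM_n^{-1}\in\A_n,\qquad
D_n=X^{(n+1)}-X^{(n)}\quad(n\ge1),
\end{align*}
and $D_0=X$. For $n\ge2$ the operator $X^{(n-1)}$ commutes with $\Gamma_{n,n+1}$.
Therefore
\begin{align}\label{rec}
D_n=\Gamma_{n,n+1}D_{n-1}\Gamma_{n,n+1}^{-1}-D_{n-1}\qquad(n\ge1).
\end{align}
This gives exponential decay when $\Gamma$ is close to $1$, a property known as
forgetfulness in the theory of quantum channels with memory \cite{KW}.
The Yang-Baxter equation extends the decay to the whole physical strip.

\begin{proposition}\label{pr:loc}
Let $\Gamma=\Rc(\xi)$ with $|\im\xi|<\delta/2$, and let $\rho$ satisfy (\ref{rate}).
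Then $\|D_n\|\le C\rho^n\|X\|$ with $C$ independent of $n$ and $X$.
\end{proposition}

\begin{proof}
Take $\Gamma=\Rc(u)$ and regard $X^{(n)}$ and $D_n$ as holomorphic functions of $u$.
We first bound $X^{(n)}(u)$ uniformly in $n$. On the sites $1,\ldots,n+1$ consider
\begin{align*}
W(u,v)&=M_n(u)\,\Rc_{n,n+1}(v)\cdots\Rc_{23}(v)\\
&=\bigl(\Rc_{n-1,n}(u)\Rc_{n,n+1}(v)\bigr)\cdots\bigl(\Rc_{12}(u)\Rc_{23}(v)\bigr).
\end{align*}
Applying (\ref{ybe}) once to each bracket, and using (\ref{uni}), we have
\begin{align*}
\Rc_{n,n+1}(u-v)W(u,v)=W(v,u)\Rc_{12}(u-v),\qquad
W(u,v)^\dagger=W(\bar u,\bar v)^{-1}.
\end{align*}
Let $|\im u|<\delta/2$ and put $W=W(u,\bar u)$, $G=\Rc(u-\bar u)$.
The two relations combine into
\begin{align}\label{iso}
W^\dagger G_{n,n+1}W=G_{12}.
\end{align}
For real $y$ with $|y|<\delta$, the matrix $\Rc(iy)$ is Hermitian and invertible by
(\ref{uni}), and it equals $1$ at $y=0$.
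By continuity it is positive definite. Thus $G>0$, and (\ref{iso}) says that
$G_{n,n+1}^{1/2}WG_{12}^{-1/2}$ is unitary.
Since $X$ commutes with $\Rc_{j,j+1}(\bar u)$ for $j\ge2$, we have $X^{(n)}(u)=WXW^{-1}$.
Therefore
\begin{align}\label{bd}
\|X^{(n)}(u)\|\le\|G\|\,\|G^{-1}\|\,\|X\|\qquad\text{for all }n .
\end{align}

The map $w=\tanh(\pi u/2\delta)$ sends the strip $|\im u|<\delta/2$ conformally onto the
unit disc. Fix $r<1$.
By (\ref{bd}) there is a constant $C_r$, independent of $n$, with
$\|D_n\|\le C_r\|X\|$ on $|w|\le r$.
By (\ref{rec}) and $\Rc(0)=1$, the function $D_n$ has a zero of order at least $n$ at $w=0$.
The maximum principle applied to $w^{-n}D_n$ gives
$\|D_n\|\le C_r(|w|/r)^n\|X\|$ on $|w|\le r$.
It remains to choose $r$ so that $|w(\xi)|\le\rho r$.
\end{proof}

\subsection{Conservation}

\begin{proposition}\label{pr:con}
Let $h$ and $b$ be Hermitian, and let $\Gamma,A\in\End(V\otimes V)$, with $\Gamma$
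invertible, satisfy
\begin{align}\label{suth}
h_{12}\Gamma_{23}\Gamma_{12}+\Gamma_{23}A_{23}\Gamma_{12}
=\Gamma_{23}\Gamma_{12}(A_{12}+h_{23}).
\end{align}
Assume that $\|D_n\|\le C\rho^n\|X\|$ for all $X\in\A_1$ with some $\rho<1$, and that
$Y=\Gamma_{12}^{-1}b\,\Gamma_{12}+A_{12}$ preserves $U\otimes V$, where
$0\neq U\subsetneq V_0\otimes V$.
Then the orthogonal projections $\Pi_n$ onto $M_n(U\otimes V^{\otimes(n-1)})$ converge to
an edge mode of rate $\rho$ and trace $\dim U/\dim(V_0\otimes V)$.
\end{proposition}

\begin{proof}
Let $e,e'$ be idempotents and $\Pi,\Pi'$ the orthogonal projections onto their images.
Then $(1-\Pi')\Pi=(1-\Pi')(e-e')\Pi$, and likewise with the roles exchanged.
Since $\Pi-\Pi'=(1-\Pi')\Pi-\bigl((1-\Pi)\Pi'\bigr)^\dagger$, we get
$\|\Pi-\Pi'\|\le2\|e-e'\|$.
Take for $X$ the orthogonal projection onto $U$.
Then $X^{(n)}$ is an idempotent with the same image as $\Pi_n$, so
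\begin{align}\label{cau}
\|\Pi_{n+1}-\Pi_n\|\le2C\rho^n .
\end{align}
Hence $\Pi_n$ converges to a projection obeying the first bound in (\ref{def}).
All $\Pi_n$ have the stated trace, so the limit has it too and differs from $0$ and $1$.

Let $M^{[j]}$ be $M_n$ with the factor $\Gamma_{j,j+1}$ replaced by $(\Gamma A)_{j,j+1}$.
Relation (\ref{suth}) gives
\begin{align*}
h_{j,j+1}M_n+M^{[j+1]}=M^{[j]}+M_nh_{j+1,j+2}\qquad(1\le j\le n-2).
\end{align*}
Sum over $j$ and add $bM_n=M_n\Gamma_{12}^{-1}b\,\Gamma_{12}$. The sum telescopes to
\begin{align}\label{tel}
(H_n-Z_{n-1,n})M_n=M_n\Bigl(Y+\sum_{j=2}^{n-1}h_{j,j+1}\Bigr),\qquad
Z=h-\Gamma A\Gamma^{-1}.
\end{align}
The bracket on the right preserves $U\otimes V^{\otimes(n-1)}$.
Thus $H_n-Z_{n-1,n}$ preserves the image of $\Pi_n$, and for $n\ge3$
\begin{align*}
(1-\Pi_n)H_n\Pi_n=(1-\Pi_n)[Z_{n-1,n},\Pi_n]
=(1-\Pi_n)[Z_{n-1,n},\Pi_n-\Pi_{n-2}].
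\end{align*}
This is $O(\rho^n)$ by (\ref{cau}).
As $H_n$ is Hermitian, $[H_n,\Pi_n]$ is this operator minus its adjoint.
The second bound in (\ref{def}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The derivative of (\ref{ybe}) with respect to $v$ at $(u,v)=(\xi,0)$ is (\ref{suth}) with
$\Gamma=\Rc(\xi)$ and $A=A(\xi)$.
Now apply Propositions \ref{pr:loc} and \ref{pr:con}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sun}
Consider the $SU(N)$ chain, where $V=\C^N$, $\Rc(u)=(1-iuP)/(1-iu)$, $h=P-1$ and
$\delta=1$. Put $\xi=ix$. Up to an additive scalar,
\begin{align*}
(1-x^2)Y(\xi)=b-x^2P_{12}bP_{12}+x[b,P_{12}]+P_{12}.
\end{align*}

Let $b=\kappa Q$, where $Q$ is the orthogonal projection onto a subspace
$0\ne U\subsetneq V$.
The block of the right side from $U\otimes V$ to $U^\perp\otimes V$ is $1-\kappa x$ times
that of $P_{12}$.
Hence there is an edge mode of trace $\dim U/N$ for all $|\kappa|>2$.

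Next let $V_0=V$ and $b=\kappa P_{01}$, which describes a modified first bond.
Take the symmetric tensors for $U$.
The corresponding block is $1-2\kappa x+\kappa x^2$ times that of $P_{12}$.
Letting $x$ vary over $(-\frac12,\frac12)$, we obtain an edge mode of trace $(N+1)/2N$ for
$\kappa>4/3$ and for $\kappa<-4/5$.
For $N=2$ the threshold $4/3$ and the ratio $3:1$ of the two sectors are those of \cite{P}.
\end{example}

\begin{example}\label{ex:hub}
Proposition \ref{pr:con} does not need an $R$ matrix of difference form.
Consider fermions $c_{j\uparrow},c_{j\downarrow}$ with
\begin{align*}
N_j=\sum_\sigma c_{j\sigma}^\dagger c_{j\sigma},\qquad p_j=(-1)^{N_j},\qquad
t_{jk}=\sum_\sigma(c_{j\sigma}^\dagger c_{k\sigma}+c_{k\sigma}^\dagger c_{j\sigma}).
\end{align*}
The Hubbard chain with interaction $4g$ and a boundary potential is given by
$h_{12}=t_{12}+gp_1$ and $b=\kappa N_1$.
The Jordan-Wigner map brings it to the form (\ref{ham}) with $V=\C^4$.
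We claim that it has edge modes for all real $g$ and $|\kappa|\ge6(|g|+2)$.

For real $\theta$ put $T=\tanh\theta$, $g'=g(1+2T^2)$, and define $\chi$ by
$\cosh\theta\sinh2\chi=2gT$.
We use Shastry's $L$ operator \cite{Sh} in the form
\begin{align*}
\Gamma_{12}=e^{\chi p_2}e^{\theta t_{12}},\qquad
A_{12}=\cosh\theta\;t_{12}e^{-2\chi p_1}+g'p_1 .
\end{align*}
Let us verify (\ref{suth}).
The operator $t_{jk}$ anticommutes with $p_j$ and $p_k$, the operator
$w=[t_{12},t_{23}]$ commutes with $p_2$, and
\begin{align*}
e^{-\theta t_{23}}t_{12}e^{\theta t_{23}}=\cosh\theta\,t_{12}+\sinh\theta\,w,\qquad
e^{\theta t_{12}}t_{23}e^{-\theta t_{12}}=\cosh\theta\,t_{23}+\sinh\theta\,w .
\end{align*}
Multiply (\ref{suth}) by $(\Gamma_{23}\Gamma_{12})^{-1}$ from the left.
By these rules the terms involving the site $3$ cancel. With $t=t_{12}$, what remains is
\begin{align*}
e^{-\theta t}(\cosh\theta\,te^{2\chi p_2}+gp_1+g'p_2)e^{\theta t}
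=\cosh\theta\,te^{-2\chi p_1}+g'p_1+gp_2 .
\end{align*}
In terms of $\epsilon=p_1p_2$, which commutes with $t$, this reads
\begin{align*}
\epsilon\,e^{-2\theta t}(g'+\epsilon g+2gTt)=g'+\epsilon g-2gTt .
\end{align*}
The possible eigenvalues are $(\epsilon,t)=(1,0),(1,\pm2),(-1,\pm1)$.
In each case the identity follows from $e^{2\theta}=(1+T)/(1-T)$.

The part of $Y$ that changes $N_1$ is
$\cosh\theta\,(\kappa\sinh\theta\,[N_1,t]+te^{-2\chi p_1})$.
It vanishes on the line $U=\{N_1=0\}$ if $\kappa e^{2\chi}\sinh\theta=-1$,
and on $U=\{N_1=2\}$ if $\kappa e^{2\chi}\sinh\theta=1$.
For $|\theta|\le2/|\kappa|$ we have $|\chi|\le|g\theta|$, hence
$2|\chi|+4|\theta|\le4(|g|+2)/|\kappa|\le2/3<\log2$.
By the intermediate value theorem both equations have a solution in this interval.
Since $\|t\|=2$, the recursion (\ref{rec}) gives $\|D_n\|\le\rho^n\|X\|$ with
$\rho=e^{4(|g|+2)/|\kappa|}-1<1$.
We obtain edge modes of trace $1/4$, which tend to the projections onto $N_1=0$ and
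$N_1=2$ as $|\kappa|\to\infty$. The bound on $\kappa$ is not optimized.
\end{example}

\section{XYZ chain in a boundary field}\label{sec:xyz}

Consider the Hamiltonian
$\sum_a\kappa_a\sigma_1^a+\sum_{j\ge1}\sum_aJ_a\sigma_j^a\sigma_{j+1}^a$,
where $\sigma^a$ are the Pauli matrices.
We may permute the axes, conjugate the even sites by some $\sigma^a$, and change the
overall sign. Thus we assume $J_z\ge J_y\ge J_x\ge0$.
We exclude the classical Ising chain by assuming $J_y>0$.

\begin{theorem}\label{th:xyz}
There is an edge mode of trace $1/2$ if (\ref{ell}) holds, or if $J_z>J_y$ and
(\ref{hyp}) holds.
\end{theorem}

The next two subsections contain the proof.
In this section $(a,a',a'')$ stands for a permutation of $(x,y,z)$.

\subsection{\mathversion{bold}$R$ matrix and physical strip}

Let $\lambda^2=J_z^2-J_x^2$ and $\lambda^2k^2=J_y^2-J_x^2$ with $\lambda,k\ge0$.
With Jacobi functions of argument $2\lambda u$ and modulus $k$, set
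\begin{align*}
(r_x,r_y,r_z)=\frac{\lambda}{\mathrm{sn}}\,(1,\mathrm{dn},\mathrm{cn}),\qquad
\mu(u)=-r_a(u)^2-J_a^2 .
\end{align*}
For $\lambda=0$ this means $r_a=1/(2u)$.
The function $\mu$ does not depend on $a$, and $dr_a/du=-2r_{a'}r_{a''}$.
Define $\gamma$ and $\theta_a$ locally by
\begin{align}\label{th}
\gamma^2=-1/\mu,\qquad c_a:=\cos2\theta_a=\gamma r_a,\qquad
s_a:=\sin2\theta_a=\gamma J_a .
\end{align}
Then $d\gamma/du=2c_xc_yc_z$ and $d\theta_a/du=J_ac_{a'}c_{a''}$. Put
\begin{align}\label{R8}
\Rc(u)=\exp\Bigl(-i\sum_a\theta_a(\sigma_1^a\sigma_2^a+1)\Bigr).
\end{align}
Its eigenvalues on the Bell basis are $1$ and
$-(r_{a'}-iJ_{a'})(r_{a''}-iJ_{a''})/\mu$ for $a=x,y,z$.
Hence $\Rc(u)$ is single valued, has poles only at zeros of $\mu$, satisfies (\ref{uni}),
and gives $h=\sum_aJ_a(\sigma_1^a\sigma_2^a+1)$.

The matrix $P\Rc(u)$ has the eight-vertex form.
With $\theta_\pm=\theta_x\pm\theta_y$, its weights are
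\begin{align*}
\mathsf a:\mathsf b:\mathsf c:\mathsf d
=e^{-i\theta_z}\cos\theta_-:-ie^{i\theta_z}\sin\theta_+:
e^{i\theta_z}\cos\theta_+:-ie^{-i\theta_z}\sin\theta_- .
\end{align*}
By (\ref{th}) they obey
\begin{align*}
(\mathsf{ab}+\mathsf{cd}):(\mathsf{ab}-\mathsf{cd}):
\tfrac12(\mathsf a^2+\mathsf b^2-\mathsf c^2-\mathsf d^2)=J_x:J_y:J_z .
\end{align*}
For distinct positive $J_a$ this is the elliptic curve on which Baxter's solution to the
Yang-Baxter equation is defined, with the uniformizing coordinate as additive spectral
parameter \cite[Sec.10.4]{Bax}.
Our weights give a holomorphic map from a complex torus to this curve, and it sends $u=0$
to the regular point $(1:0:1:0)$.
Such a map is linear in the uniformizing coordinates, so (\ref{ybe}) holds.
The other couplings are reached by continuity.

Let $\mathsf K,\mathsf K'$ be the complete elliptic integrals and
$\omega=\mathsf K/2\lambda$.
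The function $\mu$ is even and elliptic of order two, with periods $2\omega$ and
$i\mathsf K'/\lambda$.
Along the segment from $0$ to $i\mathsf K'/2\lambda$ it decreases from $+\infty$ to
$-J_x^2$. Let $i\delta$ be its zero on this segment.
Then all the zeros are $\pm i\delta$ modulo periods, so $\Rc(u)$ is holomorphic for
$|\im u|<\delta$.
The same is true in the trigonometric and rational cases.

We have $r_a(i\delta)=-iJ_a$.
When $J_z>J_y$, the period $2\omega$ is finite, and the shift by $2\omega$ changes the
signs of $r_x$ and $r_y$ only.
The half argument formula for the Weierstrass function reads
$\mu(u/2)=\mu(u)-(r_xr_y+r_yr_z+r_zr_x)(u)$. It yields
\begin{align*}
\mu_0&:=\mu(i\delta/2)=J_xJ_y+J_yJ_z+J_zJ_x,\\
\mu_1&:=\mu(\omega+i\delta/2)=J_xJ_y-J_yJ_z-J_zJ_x .
\end{align*}
Also $\mu(\omega)=-J_z^2$, and $\mu$ is real on the vertical lines through $0$ and $\omega$.
Therefore $\mu$ takes in the physical strip every value in $(\mu_0,\infty)$ and,
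if $J_z>J_y$, every value in $[-J_z^2,\mu_1)$.

\subsection{Solution of the linear condition}

From (\ref{R8}) we get
\begin{align*}
\Rc^{-1}\sigma_1^x\Rc=c_yc_z\sigma_1^x+s_ys_z\sigma_2^x
+s_yc_z\sigma_1^z\sigma_2^y-c_ys_z\sigma_1^y\sigma_2^z
\end{align*}
and its cyclic permutations. Hence, up to an operator on the site $2$ alone,
\begin{gather*}
Y={\bf v}_0\cdot\boldsymbol\sigma_1
+\sum_a({\bf v}_a\cdot\boldsymbol\sigma_1)\sigma_2^a,\\
{\bf v}_0=c_xc_yc_z\,{\bf m},\qquad
{\bf v}_a=J_ac_{a'}c_{a''}({\bf e}_a+\gamma\,{\bf m}\times{\bf e}_a).
\end{gather*}
Here ${\bf e}_a$ is the standard basis of $\C^3$, the products are bilinear, and
$m_a=\kappa_a/c_a$. The denominators cancel in ${\bf v}_0$ and ${\bf v}_a$. Set
\begin{align*}
\Phi(\mu)=\sum_a\frac{\kappa_a^2}{\mu+J_a^2},\qquad\text{so that}\quad
\gamma^2\,{\bf m}\cdot{\bf m}=-\Phi(\mu).
\end{align*}

Suppose that $\Phi(\mu(\xi))=1$ and $\mu(\xi)\ne-J_a^2$ for all $a$.
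Then the map $\boldsymbol\nu\mapsto\gamma\,\boldsymbol\nu\times{\bf m}$ has the eigenvalues
$0,\pm1$. Let $\boldsymbol\nu$ be an eigenvector for $-1$.
Taking scalar products of $\boldsymbol\nu+\gamma\,\boldsymbol\nu\times{\bf m}=0$ with
$\boldsymbol\nu$, ${\bf m}$ and ${\bf e}_a$, we find
\begin{align*}
\boldsymbol\nu\cdot\boldsymbol\nu={\bf v}_0\cdot\boldsymbol\nu
={\bf v}_a\cdot\boldsymbol\nu=0 .
\end{align*}
Thus $\boldsymbol\nu\cdot\boldsymbol\sigma$ is a nonzero nilpotent matrix anticommuting
with ${\bf v}_0\cdot\boldsymbol\sigma$ and all ${\bf v}_a\cdot\boldsymbol\sigma$.
Its kernel $U$ solves (\ref{lin}).

Condition (\ref{ell}) is $\Phi(\mu_0)>1$.
As $\Phi(\infty)=0$, it gives a root of $\Phi=1$ in $(\mu_0,\infty)$.
Condition (\ref{hyp}) is $\Phi(\mu_1)<1$, and we have $-J_z^2<\mu_1<-J_y^2$.
If $\kappa_z\neq0$, then $\Phi\to+\infty$ as $\mu\downarrow-J_z^2$, which gives a root in
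$(-J_z^2,\mu_1)$.
If $\kappa_z=0$, take $\xi=\omega$.
There $c_z=0$, so ${\bf v}_0={\bf v}_x={\bf v}_y=0$, and any eigenline of
${\bf v}_z\cdot\boldsymbol\sigma$ solves (\ref{lin}).
In all cases Theorem \ref{th:main} applies, and Theorem \ref{th:xyz} is proved.

\subsection{Sharpness}

\begin{proposition}\label{pr:sharp}
Consider the XXZ chain $(J_x,J_y,J_z)=(1,1,\Delta)$ with any real $\Delta$, and
$b=\kappa\sigma_1^z$.
There is a unitary $\mathcal U\in\A$, invariant under rotations about the $z$ axis,
such that $\mathcal U\sigma_1^z\mathcal U^\dagger$ is conserved, if and only if
$\bigl||\kappa|-|\Delta|\bigr|>1$.
\end{proposition}

\begin{proof}
After the couplings are ordered, the inequality is (\ref{ell}) or (\ref{hyp}).
The line $U$ found above is then an eigenline of $\sigma^z$, and $M_n$ is rotation invariant.
So $\Pi_n$ has the same rank as the projection onto $U$ in each weight space, and the two
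are conjugate by an invariant unitary in $\A_n$.
Once $\|\Pi-\Pi_n\|<1$, the unitary part of $\Pi\Pi_n+(1-\Pi)(1-\Pi_n)$ is invariant and
conjugates $\Pi_n$ to $\Pi$. This proves the existence of $\mathcal U$.

Conversely, suppose that $\mathcal U$ exists. Represent $\A$ on the Hilbert space spanned
by the configurations with finitely many down spins.
The unitary $\mathcal U$ preserves their number.
Hence on the space with one down spin,
$\frac12\,\mathcal U(1-\sigma_1^z)\mathcal U^\dagger$ is a rank one projection commuting
with the Hamiltonian.
There the Hamiltonian is, up to a constant, twice the adjacency matrix of the half line
with the potential $\Delta-\kappa$ at the first site.
This operator has a square summable eigenvector only if $|\Delta-\kappa|>1$.
Exchanging up and down gives $|\Delta+\kappa|>1$.
\end{proof}

For $\Delta=1$ and $\kappa=2$, condition (\ref{lin}) holds at $\xi=i\delta/2$ by
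Example \ref{ex:sun}.
By Propositions \ref{pr:con} and \ref{pr:sharp}, the exponential decay of
Proposition \ref{pr:loc} must fail at this point.

\section{Higher spin}\label{sec:S}

\subsection{\mathversion{bold}Spin $S$ chain and its $R$ matrix}

Let $\eta>0$ and $[x]=\sinh(\eta x)/\sinh\eta$.
Let $V$ have the orthonormal basis $|m\rangle$, $m=-S,-S+1,\ldots,S$, and define
\begin{gather*}
\sz|m\rangle=m|m\rangle,\qquad k=e^{\eta\sz},\qquad F|m\rangle=|-m\rangle,\\
E|m\rangle=\sqrt{[S-m][S+m+1]}\;|m+1\rangle,\\
X^\pm_{u,v}=e^{\pm iu}E\otimes k^{\mp1}+e^{\pm iv}k^{\pm1}\otimes E .
\end{gather*}
The operators $X^\pm_{u,v}$ and their conjugates by $F\otimes F$ represent the Chevalley
generators $e_1,f_0$ and $e_0,f_1$ of $U_q(A^{(1)}_1)$, $q=e^\eta$, on a tensor product of
evaluation modules in the principal gradation.
By \cite{J} there is a weight preserving $\Rc(u)$, unique up to a scalar for generic $u$,
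such that
\begin{align}\label{jim}
\Rc(u-v)X_{u,v}=X_{v,u}\Rc(u-v)
\end{align}
for these four operators $X$. It satisfies (\ref{ybe}) and is given by
\begin{align}\label{RS}
\Rc(u)=e^{iu\sz_2}\Bigl(\,\sum_{j=0}^{2S}Q_j\prod_{l=j+1}^{2S}
\frac{\sinh(l\eta-iu)}{\sinh(l\eta+iu)}\Bigr)e^{-iu\sz_1}.
\end{align}
Here $Q_j$ is the orthogonal projection onto the spin $j$ component of $V\otimes V$ under
the $U_q(sl_2)$ generated by $X^+_{0,0}$, its adjoint and $k\otimes k$.
From (\ref{RS}) we see that (\ref{uni}) holds and that we may take $\delta=\eta$.
Since $\Rc(u)$ fixes $|S,S\rangle$ and $|-S,-S\rangle$, uniqueness shows that it commutes
with $F\otimes F$.

The operator $h=i\Rc'(0)$ defines the integrable spin $S$ XXZ chain in the massive regime.
Its overall sign plays no role here. We choose the boundary term
\begin{align}\label{bS}
b|m\rangle=b_m|m\rangle,\qquad b_m-b_{m-1}=-\tanh\eta(m-\tfrac12),\qquad b_S=0 .
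\end{align}
It commutes with $F$, and it vanishes for $S=1/2$.

\subsection{Strong zero mode}

\begin{theorem}\label{th:S}
{\rm (i)} If $2S$ is odd, the chain (\ref{RS}), (\ref{bS}) has a strong zero mode of any rate
$\rho\in(\tanh(\pi^2/4\eta),1)$.
For any Hermitian $b'\in\End(V)$ commuting with $F$, the ordered eigenvalues of
$H_n+b'_n$ in the two sectors $F^{\otimes n}=\pm1$ agree up to $O(\rho^n)$,
uniformly over the spectrum.

{\rm (ii)} If $2S$ is even, no choice of $h$ and $b$ admits a strong zero mode.
\end{theorem}

\begin{proof}
(i) We use the element
\begin{align*}
B_{u,v}&=e^{-\eta/2}(k\otimes k)X^+_{u,v}+e^{\eta/2}(k\otimes k)^{-1}X^-_{u,v}\\
&=2\cosh\bigl(iu+\eta(\sz_1-\tfrac12)\bigr)E_1
+2\cosh\bigl(iv+\eta(2\sz_1+\sz_2-\tfrac12)\bigr)E_2 .
\end{align*}
It comes from the coideal subalgebra associated with diagonal boundaries \cite{BB},
and it satisfies (\ref{jim}).
Differentiate that relation at $v=0$ and multiply by $i\Rc(u)^{-1}$.
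With $\partial_1,\partial_2$ denoting the derivatives in the two indices, the result is
\begin{align*}
[A(u),B_{u,0}]=i\partial_2B_{u,0}-\Rc(u)^{-1}(i\partial_1B_{0,u})\Rc(u).
\end{align*}
By (\ref{bS}) we have
$[b,B_{0,u}]=-2\sinh\bigl(\eta(\sz_1-\frac12)\bigr)E_1=i\partial_1B_{0,u}$.
Conjugating this by $\Rc(u)$ and adding, we find
\begin{align}\label{YB}
[Y(u),B_{u,0}]=-2\sinh\bigl(\eta(2\sz_1+\sz_2-\tfrac12)\bigr)E_2 .
\end{align}

Let $P_\pm$ be the projections onto $\pm\sz_1>0$, so that $P_++P_-=1$.
Put $B=B_{\pi/2,0}$.
Its first term $2i\sinh\bigl(\eta(\sz_1-\frac12)\bigr)E_1$ annihilates $|-\frac12\rangle$.
Hence $B$ commutes with $P_\pm$. So does the right side of (\ref{YB}).
Therefore $T=P_+Y(\pi/2)P_-$ commutes with $B$.

We show that $T|m,m'\rangle=0$ for all $m$, by induction on $m'$.
The operator $T$ preserves $\sz_1+\sz_2$, and its image has $\sz_1+\sz_2>-S$.
This gives $T|m,-S\rangle=0$ for $m<0$, and for $m>0$ it is trivial.
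For $m'>-S$, the vector $B|m,m'-1\rangle$ is a nonzero multiple of $|m,m'\rangle$ plus a
multiple of $|m+1,m'-1\rangle$.
Applying $TB=BT$ to $|m,m'-1\rangle$ completes the induction.

Thus $T=0$, and the span $U$ of the $|m\rangle$ with $m<0$ solves (\ref{lin}) at $\xi=\pi/2$.
The operator $M_n(\pi/2)$ is unitary and commutes with $F^{\otimes n}$.
Hence the projections of Theorem \ref{th:main} are $\Pi_n=M_nP_-M_n^{-1}$, and
$\Psi_n=2\Pi_n-1$ anticommutes with $F^{\otimes n}$.
The limit of $\Psi_n$ is a strong zero mode.
Finally, the unitary involution $\Psi_n$ exchanges the two sectors, and
$H=H_n+b'_n$ obeys $\|\Psi_nH\Psi_n-H\|=O(\rho^n)$.
Weyl's inequality gives the statement on the eigenvalues.

(ii) A strong zero mode has $\tau(\Pi)=\tau(1-\Pi)=1/2$.
On the other hand $\Pi$ is unitarily equivalent to $\Pi_n$ once $\|\Pi-\Pi_n\|<1$,
so $\tau(\Pi)\in(2S+1)^{-n}\Z$. This is impossible when $2S+1$ is odd.
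\end{proof}

\begin{remark}
The argument for (ii) also separates the two notions of locality at spin $1/2$.
The further charges constructed in \cite{ZKTA} from larger auxiliary spins include a
projection of trace $1/3$. It is localized in the Hilbert-Schmidt norm,
but it cannot belong to $\A$.
\end{remark}

\section{Summary and outlook}\label{sec:end}

Theorem \ref{th:main} turns an invariant subspace of one matrix $Y(\xi)$ into a conserved
projection localized in operator norm.
By Corollary \ref{co:K}, every degeneration of a $K$ matrix in the physical strip provides
such a subspace.
Theorem \ref{th:xyz} gives explicit regions of boundary fields for the XYZ chain, and
Theorem \ref{th:S} determines the spins for which the XXZ chain admits a strong zero mode.

We have not classified all the conserved elements of $\A$.
Condition (\ref{lin}) is sufficient, and we have proved its necessity only in the sense of
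Proposition \ref{pr:sharp}.
It would be interesting to know whether the XYZ chain has any edge mode when both
(\ref{ell}) and (\ref{hyp}) fail.
Another problem is to extend Proposition \ref{pr:loc} to Shastry's $R$ matrix,
which should give the optimal threshold in Example \ref{ex:hub}.

\end{document}
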